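\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\epsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\inv}{(\bZ/q\bZ)^{\times}}
\newcommand{\nuga}{\nu_{\mathrm{Gauss}}}
\newcommand{\muh}{\mu_{\mathrm{Haar}}}
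\newcommand{\wstar}{\overset{\mathrm{w}^*}{\longrightarrow}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Divergent orbits by subadditivity]{Divergent orbits and continued fractions of rationals by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of David and Shapira that the divergent geodesics attached to the reduced fractions of a large denominator $q$ equidistribute in the space of planar lattices. The same argument gives their results on the length and the statistics of the continued fractions of these rationals, and their adelic theorem.

The proof is an elementary count of words with a given continuant, and its only dynamical input is the ergodic theorem. It needs no assumption on escape of mass, and it bounds the number of exceptional numerators by $O(q^{1-c})$.
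\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continued fractions of rationals}
We start with the arithmetic statement. Write $T(s)=\{1/s\}$ for the Gauss map and $\nuga=\frac{ds}{(1+s)\ln2}$ for its invariant measure on $[0,1]$. For $q\ge2$ we represent $\inv$ by the integers $1\le p<q$ prime to $q$. The length $\len(p/q)$ of the continued fraction of $p/q$ is the least $n$ with $T^n(p/q)=0$, and we put
\[
\nu_{p/q}=\frac1{\len(p/q)}\sum_{0\le i<\len(p/q)}\delta_{T^i(p/q)}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{DS}}]\label{thm:cf}
One can choose $W_q\subseteq\inv$ with $|W_q|/\varphi(q)\to1$ so that every sequence $p_q\in W_q$ satisfies
\[
\frac{\len(p_q/q)}{2\ln q}\to\frac{\ln2}{\zeta(2)}\qquad\text{and}\qquad\nu_{p_q/q}\wstar\nuga.
\]
\end{theorem}

We prove this in the sharper form found by David, Kim, Mor and Shapira \cite[Theorem 1.2]{DKMS}.

\begin{theorem}\label{thm:cfrate}
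Given $f\in C[0,1]$ and $\eps>0$, there is $c>0$ such that all but $O(q^{1-c})$ of the $p\in\inv$ satisfy
\[
\Big|\frac{\len(p/q)}{2\ln q}-\frac{\ln2}{\zeta(2)}\Big|\le\eps\qquad\text{and}\qquad|\nu_{p/q}(f)-\nuga(f)|\le\eps.
\]
\end{theorem}

The mean of $\len(p/q)$ over $p$ goes back to Heilbronn \cite{H}. Aistleitner, Borda and Hauke \cite{ABH} used sieve methods to estimate the first two moments of digit counts for fixed $q$. More recently, Iommi, Riquelme and Velozo \cite{IRV} approached Theorem~\ref{thm:cf} through large deviations for suspension flows over countable Markov shifts.

\subsection{Bounded digits}
Zaremba's problem asks for a numerator $p$ such that $p/q$ has only small digits. Theorem~\ref{thm:cfrate} shows that such numerators are rare. For prime $q$ a much more precise bound is proved in \cite{MMS}.

\begin{corollary}[{\cite[Theorem 1.4]{DS}}]\label{cor:zar}
For every $L$ there is $c>0$ such that only $O(q^{1-c})$ reduced fractions $p/q\in(0,1)$ have all their digits at most $L$.
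\end{corollary}

\subsection{Divergent geodesics}
Let $G=\SL_2(\bR)$. We regard $X=\SL_2(\bZ)\backslash G$ as the space of unimodular lattices of row vectors in $\bR^2$, with base point $x_0=\bZ^2$ and invariant probability measure $\muh$. Put
\[
a(t)=\smat{e^{-t/2}&0\\0&e^{t/2}},\qquad u_s=\smat{1&s\\0&1},\qquad u^-_s=\smat{1&0\\s&1}.
\]
The lattice $x_0u_{p/q}a(t)$ contains $(0,e^{t/2})$ and $(qe^{-t/2},0)$. It therefore lies in a given compact set only when $t$ is within $O(1)$ of $[0,2\ln q]$. Define a probability measure on $X$ by
\[
\mu_{p/q}(f)=\frac1{2\ln q}\int_0^{2\ln q}f(x_0u_{p/q}a(t))\,dt.
\]
The main theorem is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(1)]
\item If $\Lambda_q\subseteq\inv$ and $\ln|\Lambda_q|/\ln q\to1$, then
\[
\frac1{|\Lambda_q|}\sum_{p\in\Lambda_q}\mu_{p/q}\wstar\muh.
\]
In particular this holds for $\Lambda_q=\inv$.
\item One can choose $W_q\subseteq\inv$ with $|W_q|/\varphi(q)\to1$ so that $\mu_{p_q/q}\wstar\muh$ for every sequence $p_q\in W_q$.
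\end{enumerate}
\end{theorem}

This contains Theorem 1.5, Corollary 1.6 and Theorem 1.7 of \cite{DS}. For general $\Lambda_q$, David and Shapira also assume that no mass escapes, a hypothesis that was removed in \cite[Corollary 1.7]{DKMS}. We deduce Theorem~\ref{thm:main} from a statement about individual orbits.

\begin{theorem}\label{thm:rate}
Given $f\in C_c(X)$ and $\eps>0$, there is $c>0$ such that $|\mu_{p/q}(f)-\muh(f)|\le\eps$ for all but $O(q^{1-c})$ of the $p\in\inv$.
\end{theorem}

\subsection{Adelic orbits}
Let $\bA$ be the adeles of $\bQ$, and let $\mu_\bA$ be the invariant probability measure on $X_\bA=\PGL_2(\bQ)\backslash\PGL_2(\bA)$. The orbit of the identity coset under the diagonal subgroup $A_\bA$ is closed. It carries a locally finite $A_\bA$-invariant measure $\eta$, unique up to scaling.

\begin{theorem}[{\cite[Theorem 1.11]{DS}}]\label{thm:adelic}
Suppose that $g_i\in\PGL_2(\bA)$ have trivial real component and tend to infinity in $\PGL_2(\bA)/A_\bA$. Then there are $c_i>0$ such that $c_i\int f(xg_i^{-1})\,d\eta(x)\to\mu_\bA(f)$ for all $f\in C_c(X_\bA)$.
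\end{theorem}

\subsection{Plan of the paper and outline of the proofs}
We view a fraction as the word of its digits. The orbit integral, the sum along the Gauss orbit, the length and the logarithm of the denominator are all essentially additive under concatenation of words. Their deviations from the expected values are thus subadditive up to a constant. In \S\ref{sec:main} we show that a subadditive deviation which is small for almost every real number is small for all but $O(q^{1-c})$ fractions of denominator $q$, and we deduce Theorems~\ref{thm:rate} and~\ref{thm:main}. The adelic theorem is proved in \S\ref{sec:adeles} and the results on continued fractions in \S\ref{sec:gauss}. These two sections are independent of each other.

The original proof \cite{DS} combines the uniqueness of the measure of maximal entropy, coverings by Bowen balls, a sieve estimate against escape of mass, and a cross-section of the flow. In \cite{DKMS} a covering theorem for cusp excursions is added. Another possible starting point is the large deviation theorem of Kim and Mor \cite{KM}, which rests on exponential mixing and quantitative non-divergence. We use none of these tools. The ergodic theory we need consists of three textbook consequences of Birkhoff's theorem \cite[Chapters 3, 9 and 11]{EW}.
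\begin{enumerate}[(E1)]
\item For $F\in C[0,1]$ and almost every $s$, $\frac1n\sum_{i<n}F(T^is)\to\nuga(F)$.
\item (L\'evy) For almost every $s$, the denominators $q_n$ of its convergents satisfy $\frac1n\ln q_n\to\beta:=\zeta(2)/(2\ln2)$.
\item If $\Gamma<G$ is a lattice and $F$ is bounded and continuous on $\Gamma\backslash G$, then $\frac1\tau\int_0^\tau F(xa(t))\,dt$ tends to the mean of $F$ for almost every $x$.
\end{enumerate}

Several ideas below are borrowed. Cutting a continued fraction in two and reversing one part goes back to Heilbronn \cite{H}. The cut at $\sqrt q$ is used in \cite{ABH}, and it corresponds to the duality used in \cite{DS}. Our count of fractions with one large digit is the classical argument of Korobov and Zaremba (see the references in \cite{ABH}). Submultiplicative exponential moments are a standard device, and much finer large deviation results are known for real numbers \cite{Ta}. The matrix identity \eqref{eq:renew} is a form of Artin's coding of geodesics \cite{Se}, and the passage from (E3) to a horocycle is Hopf's argument. Our contribution is to organize these ideas around Theorem~\ref{thm:count}, from which all the results above follow.

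\section{Proof of the main theorem}\label{sec:main}

\subsection{Words and continuants}
A \emph{word} is a finite, possibly empty, sequence $\bw=b_1\dots b_n$ of positive integers, and $|\bw|=n$ is its length. Write
\[
M_\bw=\smat{0&1\\1&b_1}\cdots\smat{0&1\\1&b_n}=\smat{P'&P\\Q'&Q},\qquad D_\bw(y)=Q'y+Q\quad(0\le y\le1).
\]
The entry $Q=Q(\bw)$ is the \emph{continuant} of $\bw$. The M\"obius map $M_\bw(y)=(P'y+P)/D_\bw(y)$ sends $0$ to the reduced fraction $[\bw]=P/Q=[0;b_1,\dots,b_n]$. Each rational in $(0,1)$ equals $[\bw]$ for exactly two words. For irrational $s$ let $\bw_n(s)$ be the word of its first $n$ digits. Then $\bw_n(s)=\bw$ if and only if $s$ lies in $I_\bw=M_\bw([0,1])$.

Since $0\le Q'\le Q$, we have $Q\le D_\bw(y)\le2Q$. From $M_{\bv\bw}=M_\bv M_\bw$ we get $Q(\bv\bw)=D_\bv([\bw])\,Q(\bw)$, and so
\begin{equation}\label{eq:mult}
Q(\bv)Q(\bw)\le Q(\bv\bw)\le2Q(\bv)Q(\bw).
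\end{equation}
In particular $Q(\bw)\ge2^{\lfloor|\bw|/2\rfloor}$. From $\det M_\bw=(-1)^{|\bw|}$ we get
\begin{equation}\label{eq:cyl}
\big|M_\bw(y)-[\bw]\big|=\frac{y}{Q\,D_\bw(y)}\le\frac y{Q^2},\qquad\frac1{2Q^2}\le|I_\bw|\le\frac1{Q^2}.
\end{equation}
Finally, reversing $\bw$ transposes $M_\bw$, so it preserves the continuant.

\subsection{The counting theorem}

\begin{definition}\label{def:neg}
A function $E\ge0$ on words is \emph{negligible} if, for some $C>0$,
\begin{enumerate}[(i)]
\item $E(\bv\bw)\le E(\bv)+E(\bw)+C$ for all words $\bv,\bw$;
\item $E(b)\le C\ln(2b)$ for all one-letter words $b$;
\item $E(\bw_n(s))=o(n)$ for almost every $s\in[0,1]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:count}
If $E$ is negligible and $\eps>0$, then for some $c>0$
\[
\#\{\bw:\ Q(\bw)=q,\ E(\bw)>\eps\ln q\}=O(q^{1-c}).
\]
\end{theorem}

Replacing $E$ by $E+C$ and enlarging the constant in (ii), we may assume throughout this subsection that $E(\bv\bw)\le E(\bv)+E(\bw)$. We first sum over all denominators.

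\begin{lemma}\label{lem:sum}
For every $\eps>0$ there is $\theta>0$ such that
\[
Z:=\sum_\bw Q(\bw)^{-2-\theta\eps}e^{\theta E(\bw)}<\infty.
\]
\end{lemma}

\begin{proof}
Let $Z_n(\theta)$ be the part of the sum with $|\bw|=n$. By \eqref{eq:mult} and subadditivity, $Z_{m+n}(\theta)\le Z_m(\theta)Z_n(\theta)$. Put $\theta_0=1/(2C)$. By (ii),
\[
B:=\sum_{b\ge1}b^{-2}e^{\theta_0E(b)}<\infty,
\]
and $Z_1(\theta)\le B$ for $0<\theta\le\theta_0$. It thus suffices to find one such $\theta$ and one $n$ with $Z_n(\theta)<1$.

Let $\kappa=6/\eps$ and $Y_n(s)=e^{\kappa E(\bw_n(s))/n}$. By (iii), $Y_n\to1$ almost everywhere. By \eqref{eq:cyl}, \eqref{eq:mult} and subadditivity, $\int_0^1e^{\theta_0E(\bw_n(s))}ds\le B^n$. Jensen's inequality then gives $\int_0^1Y_n^2\le B^{2\kappa/\theta_0}$ for $n\ge2\kappa/\theta_0$. So the $Y_n$ with $n$ large are uniformly integrable, and $\int_0^1Y_n\to1$.

For $|\bw|=n\ge2$ we have $Q(\bw)\ge2^{n/3}$, that is, $Q(\bw)^{-\kappa\eps/n}\le\frac14$. Also $Q(\bw)^{-2}\le2|I_\bw|$. Hence
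\[
Z_n(\kappa/n)\le\frac12\int_0^1Y_n\longrightarrow\frac12,
\]
and we take $\theta=\kappa/n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We count the words with $Q(\bw)=q\ge2$ and $E(\bw)>3\eps\ln q$. Write $\bw=\bv b\bv'$, where $\bv$ is the longest prefix with $Q(\bv)\le\sqrt q$ and $b$ is the next letter. Then $Q(\bv b)>\sqrt q$, so $Q(\bv')<\sqrt q$ by \eqref{eq:mult}. At least one of $E(\bv)$, $E(\bv')$, $E(b)$ exceeds $\eps\ln q$.

\emph{Case 1: $E(\bv)>\eps\ln q$.} The interval $I_\bv$ contains at most $qQ(\bv)^{-2}+1\le2qQ(\bv)^{-2}$ multiples of $1/q$. So at most $4qQ(\bv)^{-2}$ words of continuant $q$ begin with $\bv$. With $\theta$ as in Lemma~\ref{lem:sum}, we have $Q(\bv)^{-\theta\eps}e^{\theta E(\bv)}\ge q^{\theta\eps/2}$. Summing over $\bv$, we find at most $4Zq^{1-\theta\eps/2}$ words in this case.

\emph{Case 2: $E(\bv')>\eps\ln q$.} By reversal, at most $4qQ(\bv')^{-2}$ words of continuant $q$ end with $\bv'$. Summing over $\bv'$ gives the same bound.

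\emph{Case 3: $E(b)>\eps\ln q$.} By (ii), $b>R:=\frac12q^{\eps/C}$. Put $k=Q(\bv)$ and $[\bw]=p/q$. Then $p/q=M_\bv(y)$ with $y=[b\bv']\in(0,1/R)$. By \eqref{eq:cyl}, the integer $j=kq\,(p/q-[\bv])$ satisfies
\[
kp\equiv j\pmod q,\qquad0<|j|\le q/(kR).
\]
Fix $k$ and let $d=\gcd(k,q)$. Since $d$ divides $j$, there are at most $2q/(kRd)$ choices of $j$, and each gives $d$ values of $p$. Summing $2q/(kR)$ over $k\le\sqrt q$, we find $O(q^{1-\eps/C}\ln q)$ words in this case.
\end{proof}

\subsection{Orbit integrals}\label{ssec:orbit}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By uniform approximation we may take $f\in C_c^\infty(X)$. Put $F=f-\muh(f)$ and
\[
J_F(x,\tau)=\int_0^\tau F(xa(t))\,dt,\qquad\Phi_F(\bw)=J_F\big(x_0u_{[\bw]},2\ln Q(\bw)\big).
\]
If $[\bw]=p/q$, then $\Phi_F(\bw)=2\ln q\,\big(\mu_{p/q}(f)-\muh(f)\big)$. The reflection $\sigma=\diag(-1,1)$ acts on lattices, commutes with $a(t)$ and preserves $\muh$. Write $F_n(x)=F(x\sigma^n)$. By Theorem~\ref{thm:count} it suffices to show that
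\[
E=\max(|\Phi_{F_0}|,|\Phi_{F_1}|)
\]
is negligible. Condition (ii) holds because $F$ is bounded. The estimates below apply equally to $F_0$ and $F_1$.

The derivatives of $F$ along $u_r$ and $u_r^-$ are bounded. Since $u_r^-a(t)=a(t)u^-_{re^{-t}}$ and $u_ra(t)=a(t)u_{re^t}$, for $\tau\ge0$ we have
\begin{equation}\label{eq:hopf}
J_F(xu_r^-,\tau)=J_F(x,\tau)+O(|r|),\qquad J_F(xu_r,\tau)=J_F(x,\tau)+O(|r|e^\tau).
\end{equation}
The second estimate and \eqref{eq:cyl} give
\begin{equation}\label{eq:shadow}
J_F\big(x_0u_s,2\ln Q(\bw)\big)=\Phi_F(\bw)+O(1)\qquad(s\in I_\bw).
\end{equation}

\emph{Condition (i).} Given $\bv$ and $\bw$, put $n=|\bv|$, $y=[\bw]$, $s=[\bv\bw]=M_\bv(y)$ and $D=D_\bv(y)$. Then
\begin{equation}\label{eq:renew}
u_s\,a(2\ln D)\,u_r^-=M_\bv\,u_y\,\sigma^n,\qquad\text{where } r=(-1)^nQ'(\bv)/D\in[-1,1].
\end{equation}
Indeed, both sides have determinant $1$, bottom row $(rD,D)$ and upper right entry $sD$. Split the integral $\Phi_F(\bv\bw)$ at time $2\ln D$. The first part is $\Phi_F(\bv)+O(1)$, by \eqref{eq:shadow} and $Q(\bv)\le D\le2Q(\bv)$. The second part lasts for time $2\ln Q(\bw)$, because $Q(\bv\bw)=DQ(\bw)$. By \eqref{eq:hopf}, \eqref{eq:renew} and $x_0M_\bv=x_0$, it equals $J_F(x_0u_y\sigma^n,2\ln Q(\bw))+O(1)$. Thus
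\begin{equation}\label{eq:add}
\Phi_F(\bv\bw)=\Phi_F(\bv)+\Phi_{F_n}(\bw)+O(1),
\end{equation}
which gives (i).

\emph{Condition (iii).} By (E3), the set of $x$ for which $J_F(x,\tau)=o(\tau)$ has full measure. It is invariant under $a(t)$ and, by \eqref{eq:hopf}, under $u_r^-$. The map $(s,t,r)\mapsto u_sa(t)u_r^-$ is a diffeomorphism onto an open subset of $G$. By Fubini's theorem, the set therefore contains $x_0u_s$ for almost every $s$. Now \eqref{eq:shadow} and (E2) give $\Phi_F(\bw_n(s))=o(\ln Q(\bw_n(s)))=o(n)$ for almost every $s$.
\end{proof}

\subsection{Passing to the limit}\label{ssec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $f\in C_c(X)$ and $\eps>0$. By Theorem~\ref{thm:rate}, the average of $\mu_{p/q}(f)$ over $\Lambda_q$ differs from $\muh(f)$ by at most $\eps+O(q^{1-c}/|\Lambda_q|)=\eps+o(1)$. The set $\inv$ is large enough: if $q$ has $\omega\le\log_2q$ distinct prime factors, then $\varphi(q)\ge q\prod_{j=2}^{\omega+1}(1-1/j)=q/(\omega+1)$.

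(2) Let $f_1,f_2,\dots$ be uniformly dense in $C_c(X)$. Let $W_{q,m}$ be the set of $p$ with $|\mu_{p/q}(f_i)-\muh(f_i)|\le1/m$ for all $i\le m$. Let $m(q)$ be the largest $m\le q$ with $|W_{q,m}|\ge(1-1/m)\varphi(q)$. Theorem~\ref{thm:rate} shows that $m(q)\to\infty$, so we may take $W_q=W_{q,m(q)}$.
\end{proof}

\section{The adelic theorem}\label{sec:adeles}

The argument of \S\ref{ssec:orbit} also works on finite covers of $X$.

\begin{lemma}\label{lem:cover}
Let $\Gamma\le\SL_2(\bZ)$ have finite index, let $f\in C_c^\infty(\Gamma\backslash G)$ have mean $\bar f$, and let $\eps>0$. There is $c>0$ such that all but $O(q^{1-c})$ of the $p\in\inv$ satisfy
\[
\Big|\frac1{2\ln q}\int_0^{2\ln q}f(u_{p/q}a(t))\,dt-\bar f\,\Big|\le\eps.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the functions $g\mapsto f(\gamma g\sigma^n)-\bar f$ on $G$, where $\gamma\in\GL_2(\bZ)$ and $\det\gamma=(-1)^n$. This family is finite. Each member descends to a finite cover of $X$, where it is smooth, has mean zero and is constant off a compact set. Define $\Phi_F$ for $F\in\mathcal F$ as before. By \eqref{eq:renew}, equation \eqref{eq:add} holds with $F_n$ replaced by the function $g\mapsto F(M_\bv g\sigma^n)$, which is again in $\mathcal F$. Conditions (ii) and (iii) are checked as in \S\ref{ssec:orbit}. So $\max_{F\in\mathcal F}|\Phi_F|$ is negligible, and Theorem~\ref{thm:count} applies.
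\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adelic}]
Put $K=\PGL_2(\hZ)$. We use the standard identification $X_\bA=\PSL_2(\bZ)\backslash(\PSL_2(\bR)\times K)$, under which $\mu_\bA$ comes from the product of Haar measures. By uniform approximation within a fixed compact set, we may assume that $f(g,k)$ is smooth in $g$ and depends only on $k$ modulo some $N$. Then there are finitely many functions $f(\cdot,k)$, and all are left invariant under the principal congruence subgroup $\Gamma(N)$. Let $\bar f(k)$ be the mean of $f(\cdot,k)$ on $\Gamma(N)\backslash G$.

The function $\bar f$ is left invariant under $\SL_2(\bZ)$, hence under its closure $\SL_2(\hZ)$. Every element of $\GL_2(\hZ)$ is uniquely $\gamma d_z$ with $\gamma\in\SL_2(\hZ)$, $z\in\hZ^\times$ and $d_z=\diag(z,1)$. Therefore, with Haar probability measures,
\begin{equation}\label{eq:det}
\int_{\hZ^\times}\bar f(d_zk)\,dz=\int_K\bar f=\mu_\bA(f)\qquad(k\in K).
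\end{equation}

The finite adeles equal $\bQ+\hZ$. So the Iwasawa decomposition lets us write $g_i^{-1}=h\,u_{-m/q}\,k$ at the finite places, with $h$ diagonal, $k\in K$ and $m/q\in[0,1)$ reduced. The hypothesis on $g_i$ forces $q=q_i\to\infty$. Since $\bA^\times=\bQ^\times\times\bR_{>0}\times\hZ^\times$ and $\eta$ is $h$-invariant, after normalizing $\eta$ we have
\[
\int f(xg_i^{-1})\,d\eta(x)=\int_{\hZ^\times}\int_\bR f\big(a(t),d_zu_{-m/q}k\big)\,dt\,dz.
\]
Let $p=p(z)\equiv zm\pmod q$, which is uniformly distributed in $\inv$. Multiplying on the left by the rational matrix $u_{p/q}$ turns the integrand into $f(u_{p/q}a(t),k_z)$, where $k_z=u_{(p-zm)/q}\,d_zk\in K$. Note that $\bar f(k_z)=\bar f(d_zk)$.

Restricting $t$ to $[0,2\ln q]$ changes the inner integral by $O(1)$. Divided by $2\ln q$, that integral is therefore uniformly bounded. By Lemma~\ref{lem:cover}, it is within $\eps+o(1)$ of $\bar f(d_zk)$ outside a set of $z$ of measure $O(q^{1-c}/\varphi(q))=o(1)$. The theorem follows from \eqref{eq:det}, with $c_i=1/(2\ln q_i)$.
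\end{proof}

\section{Application to the Gauss map}\label{sec:gauss}

We apply Theorem~\ref{thm:count} directly, without passing through $X$.

\begin{proof}[Proof of Theorem~\ref{thm:cfrate}]
We may assume that $f\in C^1[0,1]$ and $\eps\le1$. The function $E_1(\bw)=\big|\ln Q(\bw)-\beta|\bw|\big|$ is negligible by \eqref{eq:mult} and (E2). Next put $F=f-\nuga(f)$, and for $\bw=b_1\dots b_n$ let
\[
S(\bw,y)=\sum_{i=1}^nF\big(M_{b_i\dots b_n}(y)\big).
\]
By \eqref{eq:cyl} and the exponential growth of continuants, $S(\bw,y)=S(\bw,0)+O(1)$ uniformly in $\bw$ and $y\in[0,1]$. We also have the identities
\[
S(\bv\bw,0)=S(\bv,[\bw])+S(\bw,0),\qquad S(\bw_n(s),T^ns)=\sum_{i<n}F(T^is).
\]
So $E_2(\bw)=|S(\bw,0)|$ satisfies (i) and, by (E1), also (iii). It satisfies (ii) since $F$ is bounded.

Let $\bw$ be the expansion of $p/q$ whose last digit is at least $2$. Then $Q(\bw)=q$, $|\bw|=\len(p/q)$ and $S(\bw,0)=\len(p/q)\,\nu_{p/q}(F)$. By Theorem~\ref{thm:count}, both $E_1(\bw)$ and $E_2(\bw)$ are at most $\frac\eps4\ln q$ for all but $O(q^{1-c})$ values of $p$. Since $1<\beta<\frac32$, the bound on $E_1$ gives the assertion about the length, and also $\len(p/q)\ge\frac12\ln q$. The bound on $E_2$ then gives $|\nu_{p/q}(F)|\le\eps/2$.
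\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Repeat the diagonal argument of \S\ref{ssec:limit} with a dense sequence in $C[0,1]$. Require of $p\in W_{q,m}$ both inequalities of Theorem~\ref{thm:cfrate}, with $\eps=1/m$, for the first $m$ functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zar}]
Choose a nonzero continuous $f\ge0$ supported in $[0,\frac1{L+1})$. If all digits of $p/q$ are at most $L$, then $\nu_{p/q}(f)=0$. Now apply Theorem~\ref{thm:cfrate} with $\eps=\frac12\nuga(f)$.
\end{proof}

\end{document}
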